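\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[letterpaper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eb}{\overline{e}}
\newcommand{\mub}{\overline{\mu}}
\DeclareMathOperator{\Hom}{Hom}

\title[Mutation of potentials without Jacobian ideals]{Mutation of Potentials for Tensor Algebras without Jacobian Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Bautista and L\'opez-Aguayo that mutation of potentials for tensor algebras of bimodules is a well-defined involution on right-equivalence classes of reduced potentials. The main step, the cancellation of trivial summands, is done by passing to a single quotient algebra. No Jacobian ideal, chain rule or embedding into a free bimodule is used, and the freeness hypotheses on the bimodule become unnecessary. We also recover their theorem on non-degenerate potentials for $Z$-free bimodules over an infinite field.
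\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mutation of quivers with potentials, due to Derksen, Weyman and Zelevinsky \cite{DWZ}, has been carried over to several kinds of tensor algebras; see \cite{BL,D,Fei,LZ,N}. Bautista and L\'opez-Aguayo \cite{BL} work over a product $E$ of semisimple algebras, each having a basis that behaves like the group basis of a group algebra. Their main theorem says that mutation is well defined up to right-equivalence and is an involution \cite[Proposition 11.10 and Theorem 11.11]{BL}. In this paper we prove that theorem from the definitions, in full generality, using only basic facts on semisimple algebras and projective modules.

The hard part of the known proof is the uniqueness of the reduced part of a potential; for quivers, see the comments in \cite{L}. In \cite{DWZ} and \cite{BL} one first proves a chain rule for cyclic derivatives and the invariance of the Jacobian ideal $J(P)$. One then shows, by an infinite sequence of substitutions, that adding an element of $J(P)^2$ to a reduced potential $P$ does not change its right-equivalence class. In \cite{BL} this is done for $Z$-free bimodules and transferred to other bimodules through an embedding. We replace all of it by the following observation. Suppose that a potential is written in two systems of coordinates as
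$$Q+\sum uv\qquad\text{and}\qquad Q_1+\sum u_1v_1,$$
where the $u$ and $u_1$ belong to components $e_iMe_j$ with $i<j$. Set to zero the $u$ of the first system and the $v_1$ of the second. Both quadratic sums vanish, and the quotient is at once the algebra of $Q$ and the algebra of $Q_1$. Hence $Q$ and $Q_1$ are right-equivalent.

The closest earlier argument known to us is that of Greuel and Pfister \cite{GP} for commutative power series. They prove uniqueness in the splitting lemma by restricting to a formal subvariety supplied by the implicit function theorem. The general plan of our proof, and the substitutions in Sections \ref{sec5} and \ref{sec6}, come from \cite[Section 5]{DWZ}. The use of trace forms and Casimir elements in this subject is due to Nguefack \cite{N}, and the normal form of trivial potentials and the canonical description of the cubic term appear in Demonet's work \cite{D}.

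The paper is arranged as follows. In Section \ref{sec2}, we draw from the hypotheses on $E$ one lemma about dual bases, which lets us compute in any bimodule as if it were spanned by arrows. In Section \ref{sec3}, we recall potentials and normalize their quadratic parts. In Section \ref{sec4}, we prove the Splitting Theorem: existence is one recursion on the degree, and uniqueness is the observation above. In Section \ref{sec5}, we show that premutation respects right-equivalence, and in Section \ref{sec6} we compute its square. The main result, Theorem \ref{main}, follows in Section \ref{sec7}. Finally, in Section \ref{sec8}, we deduce the existence of non-degenerate potentials \cite[Theorem 12.14]{BL} by moving along a line between two potentials. The results of \cite{BL} on Jacobian ideals and on realizations of matrices are neither used nor reproved.

\section{Dual Bases}\label{sec2}

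We keep the hypotheses of \cite[Section 11]{BL}. Thus $F$ is a field, $E=\prod_{i=1}^nE_i$ is a finite-dimensional $F$-algebra with $E\otimes_FE^{op}$ semisimple, and $e_i$ is the identity of $E_i$. The integer $d_i=\dim_FE_i$ is non-zero in $F$. Each $E_i$ has an $F$-basis $L_i$ of units, containing $e_i$, such that for $s\neq t$ in $L_i$ the coefficient of $e_i$ in $st^{-1}$ and in $t^{-1}s$ is zero.

\medskip
\noindent{\bf Notation.} Bimodules are $E$-$E$-bimodules on which $F$ acts centrally, of finite dimension unless stated otherwise. Every subbimodule is a direct summand. A \emph{morphism} is a morphism of bimodules, and $\otimes$ means $\otimes_E$.
\medskip

Let $\tau:E\to F$ be the linear form which on $E_i$ is $d_i$ times the coefficient of $e_i$. For $s\in L_i$ put $\check s=s^{-1}/d_i$, and let $L=\bigcup L_i$. Then $\tau(s\check t)=\tau(\check ts)=\delta_{s,t}$ for $s,t\in L$. So the $\check s$ form a basis dual to $L$, and $\tau(ab)=\tau(ba)$. Expanding in these bases gives, for $a\in E$ and with sums over $s\in L$,
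\begin{equation}\label{eq:sep}
\sum as\otimes_F\check s=\sum s\otimes_F\check sa,\qquad
\sum sa\otimes_F\check s=\sum s\otimes_Fa\check s,\qquad
\sum s\check s=\sum\check ss=1.
\end{equation}
(In particular $E$ is strongly separable in the sense of Kanzaki; see \cite{H}.)

Let $T$ be a bimodule of any dimension, and let $[E,T]$ be the span of the elements $az-za$ with $a\in E$, $z\in T$. Call $z$ \emph{central} if $az=za$ for all $a\in E$, and put $\pi(z)=\sum sz\check s$. By \eqref{eq:sep}, $\pi(z)$ is central, $\pi(az)=\pi(za)$, and $\pi(z)-z\in[E,T]$. Moreover, $\pi$ fixes the central elements.

For a bimodule $U$ let $U'=\Hom_F(U,F)$, with $(a\xi b)(u)=\xi(bua)$; thus $U''=U$. Composition with $\tau$ identifies the right dual $U^*=\Hom_E(U_E,E_E)$ with $U'$. The element of $U^*$ corresponding to $\xi\in U'$ is $v\mapsto\sum\xi(vs)\check s$. The left dual ${}^*U$ is identified with $U'$ in the same way. A \emph{right projective basis} of $U$ is a finite family of pairs $(u_\nu,\psi_\nu)\in U\times U^*$ with $\sum u_\nu\psi_\nu(v)=v$ for all $v\in U$. Left projective bases are defined symmetrically. The \emph{contraction} of an element of $U\otimes T$ is the map $U^*\to T$ which, for $u\otimes z$, is $\psi\mapsto\psi(u)z$.

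\medskip
\noindent{\bf Notation.} In a sum $\sum_u$, the element $u$ runs over an $F$-basis of $U$, and $u'$ is the corresponding element of the dual basis of $U'$. Other letters are used likewise. We put
$$\omega_U=\sum_uu\otimes u'\in U\otimes U'.$$

\begin{lemma}\label{dual}
Let $U$ be a bimodule and $T$ a bimodule of any dimension.
\begin{enumerate}[(a)]
\item The pairs $(u,u')$ form a right and a left projective basis of $U$.
\item The central elements of $U\otimes T$ are the sums $\sum_uu\otimes f(u')$, where $f:U'\to T$ is a morphism. The element determines $f$, which is its contraction. The sum is unchanged if the pairs $(u,u')$ are replaced by any right projective basis.
\item Symmetrically, the central elements of $T\otimes U$ are the sums $\sum_uf(u')\otimes u$, with $f:U'\to T$ a unique morphism, and any left projective basis may be used.
\end{enumerate}
\end{lemma}

\begin{proof}
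For $v\in U$ we have $\sum_uu\sum_su'(vs)\check s=\sum_svs\check s=v$. This and its mirror image give (a). Since $U_E$ is finitely generated and projective, contraction is a bijection from $U\otimes T$ to the left $E$-linear maps $U^*\to T$. Its inverse is $f\mapsto\sum u_\nu\otimes f(\psi_\nu)$, for any right projective basis. If $z$ has contraction $f$, then $az$ and $za$ have contractions $\psi\mapsto f(\psi a)$ and $\psi\mapsto f(\psi)a$. So $z$ is central exactly when $f$ is also right $E$-linear. This proves (b), and (c) is its mirror image.
\end{proof}

\section{Potentials}\label{sec3}

For a bimodule $M$ let $\FF(M)=\prod_{r\geq0}M^{\otimes r}$, and let $\m=\prod_{r\geq 1}M^{\otimes r}$. We call elements of $M$ \emph{letters} and their products \emph{words}. All algebra homomorphisms fix $E$ pointwise. As $\m$ is the Jacobson radical, isomorphisms between these algebras are continuous for the $\m$-adic topologies. A morphism $\varphi:V\to\m$ extends uniquely to a continuous homomorphism $\FF(V)\to\FF(M)$. The extension is an isomorphism if and only if the \emph{linear part} $\varphi^{(1)}:V\to\m/\m^2=M$ is bijective, because it induces $(\varphi^{(1)})^{\otimes r}$ on the $r$-th graded piece.

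We write $f\equiv g$ if $f$ and $g$ are \emph{cyclically equivalent}, that is, if $f-g$ lies in the closure of the span of the commutators. This relation can be checked degree by degree, and continuous homomorphisms preserve it.

\begin{definition}
A \emph{pair} $(M,P)$ consists of a bimodule $M$ without loops, meaning that $e_iMe_i=0$ for all $i$, and a \emph{potential} $P\in\m^2$. Two pairs are \emph{right-equivalent}, written $(M,P)\sim(M_1,P_1)$, if $\varphi(P)\equiv P_1$ for some isomorphism $\varphi:\FF(M)\to\FF(M_1)$. Their direct sum is $(M\oplus M_1,P+P_1)$. A pair is \emph{reduced} if the quadratic part $P^{(2)}$ is cyclically equivalent to $0$.
\end{definition}

As usual, potentials have no constant term. Since $P\equiv\sum e_iPe_i$, it makes no difference whether one requires $P=\sum e_iPe_i$, as in \cite{BL}. We call $M$ \emph{$2$-acyclic} if for all $i,j$ one of $e_iMe_j$ and $e_jMe_i$ is zero. In that case every pair $(M,P)$ is reduced.

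\begin{lemma}\label{rotate}
Let $M=U\oplus V$, and let $H\in\m^r$, with $r\geq2$, vanish when $U$ is set to zero. Then
$$H\equiv\sum_uu\,g(u')\equiv\sum_ug(u')\,u$$
for some morphism $g:U'\to\m^{r-1}$. If $H\in M^{\otimes r}$, we may take $g$ with values in $M^{\otimes(r-1)}$.
\end{lemma}

\begin{proof}
It is enough to treat $H\in M^{\otimes r}$ and then sum over the degrees. Such an $H$ is a sum of words containing a letter of $U$. Rotate each word into $U\otimes M^{\otimes(r-1)}$, apply $\pi$, and use Lemma \ref{dual}(b).
\end{proof}

Define $\sigma:M^{\otimes2}\to M^{\otimes2}$ by $\sigma(m_1m_2)=\pi(m_1m_2+m_2m_1)$. Because $\pi(az)=\pi(za)$, this map is well defined and kills the quadratic commutators. For $W\in M^{\otimes2}$, let $\Theta(W)\subseteq M$ be the image of the contraction $M'\to M$ of $\sigma(W)$. It depends only on the cyclic class of $W$, and $\Theta(gW)=g\Theta(W)$ for every isomorphism of bimodules $g$. If $M=R\oplus U\oplus U'$, then Lemma \ref{dual} gives $\sigma(\omega_U)=\omega_U+\omega_{U'}$, and hence
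\begin{equation}\label{eq:theta}
\Theta(\omega_U)=U\oplus U'.
\end{equation}

\begin{definition}
A pair $(M,W)$ is \emph{trivial} if $W$ is quadratic and $\Theta(W)=M$.
\end{definition}

This is the notion used in \cite{BL}: the contraction of $\sigma(W)$ is the map $\widetilde\delta^{W}$ of \cite[Section 7]{BL}, up to the invertible factors $d_i$. Direct sums of trivial pairs are trivial.

For $M$ without loops, write $M=M_+\oplus M_-$, where $M_+=\bigoplus_{i<j}e_iMe_j$ and $M_-=\bigoplus_{i>j}e_iMe_j$. Morphisms preserve this decomposition, and duality exchanges the two signs.

\begin{lemma}\label{quad}
Let $M$ have no loops and let $W\in M^{\otimes2}$. There is a decomposition $M=R\oplus U\oplus U'$ with $U\subseteq M_+$ and $W\equiv\omega_U$. The pair $(M,W)$ is trivial if and only if $R=0$.
\end{lemma}

\begin{proof}
Words in $M_+M_+$ or $M_-M_-$ are cyclically equivalent to $0$. So $W$ is cyclically equivalent to an element of $M_+\otimes M_-$, which we may take to be central. By Lemma \ref{dual}(b),
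\begin{equation}\label{eq:f}
W\equiv\sum_mm\,f(m'),\qquad f:(M_+)'\to M_-,
\end{equation}
where $m$ runs over a basis of $M_+$. Choose a complement to $\ker f$ and dualize. This gives $M_+=U\oplus R_+$ with $(R_+)'=\ker f$. Identify $U'$ with $f(U')$, choose a complement $R_-$ to it in $M_-$, and put $R=R_+\oplus R_-$. The last assertion follows from \eqref{eq:theta}.
\end{proof}

\section{Splitting Theorem}\label{sec4}

\begin{prop}\label{exist}
Let $M=R\oplus U\oplus U'$ have no loops, and let $H\in\m^3$. Then
$$(M,\omega_U+H)\sim(R,Q)\oplus(U\oplus U',\omega_U)$$
for some $Q\in\FF(R)\cap\m^3$.
\end{prop}

\begin{proof}
We look for $Q$ and for morphisms $a:U\to\m^2$ and $b:U'\to\m^2$ such that
$$Q+\sum_u\bigl(u+a(u)\bigr)\bigl(u'+b(u')\bigr)\equiv\omega_U+H.$$
The automorphism which fixes $R$, adds $a$ on $U$ and adds $b$ on $U'$ is then the required right-equivalence. With subscripts denoting homogeneous components, the equation in degree $r\geq3$ is
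\begin{equation}\label{eq:rec}
Q_r+\sum_uu\,b_{r-1}(u')+\sum_ua_{r-1}(u)\,u'\equiv H_r-\sum_{p=2}^{r-2}\sum_ua_p(u)\,b_{r-p}(u').
\end{equation}
The right side involves only components of $a$ and $b$ of degree at most $r-2$, so by induction it is known. Sort its words into those in the letters of $R$, those with a letter of $U$, and the rest, which have a letter of $U'$. The first group gives $Q_r$. By Lemma \ref{rotate}, the other two give $b_{r-1}$ and $a_{r-1}$.
\end{proof}

\begin{prop}\label{cancel}
Let $(R,Q)$ and $(R_1,Q_1)$ be reduced pairs, and let $\mathcal T$ and $\mathcal T_1$ be trivial pairs. If $(R_1,Q_1)\oplus\mathcal T_1\sim(R,Q)\oplus\mathcal T$, then $(R_1,Q_1)\sim(R,Q)$ and $\mathcal T_1\sim\mathcal T$.
\end{prop}

\begin{proof}
By Lemma \ref{quad} we may assume $\mathcal T=(U\oplus U',\omega_U)$ and $\mathcal T_1=(U_1\oplus U_1',\omega_{U_1})$, where $U=U_+$ and $U_1=(U_1)_+$. Let
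$$\varphi:\FF(R_1\oplus U_1\oplus U_1')\to A=\FF(R\oplus U\oplus U')$$
be an isomorphism with $\varphi(Q_1+\omega_{U_1})\equiv Q+\omega_U$. In degree two this says $\varphi^{(1)}(\omega_{U_1})\equiv\omega_U$. By \eqref{eq:theta}, $\varphi^{(1)}$ maps $U_1\oplus U_1'$ onto $U\oplus U'$. Separating the signs, it maps $U_1$ onto $U$ and $U_1'$ onto $U'$. In particular $\mathcal T_1\sim\mathcal T$.

Let $I$ be the closed two-sided ideal of $A$ generated by $U$ and $\varphi(U_1')$. Consider the homomorphisms
$$\FF(R\oplus U\oplus U_1')\longrightarrow A\longleftarrow\FF(R_1\oplus U\oplus U_1')$$
given by the inclusion on $R$ and $U$, and by $\varphi$ on $R_1$ and $U_1'$. By the first paragraph both have bijective linear part, so both are isomorphisms. Each carries the closed ideal generated by $U\oplus U_1'$ onto $I$. Hence the inclusion and $\varphi$ induce isomorphisms
$$j:\FF(R)\to A/I,\qquad j_1:\FF(R_1)\to A/I.$$
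Now $\omega_U\in UA\subseteq I$ and $\varphi(\omega_{U_1})\in A\varphi(U_1')\subseteq I$. Reducing $\varphi(Q_1+\omega_{U_1})\equiv Q+\omega_U$ modulo $I$ therefore gives $j^{-1}j_1(Q_1)\equiv Q$.
\end{proof}

Lemma \ref{quad} and the two propositions prove the following.

\begin{theorem}[Splitting Theorem]\label{split}
Every pair is right-equivalent to the direct sum of a reduced pair, called its \emph{reduced part}, and a trivial pair. The right-equivalence classes of both summands depend only on the class of the given pair.
\end{theorem}

\section{Premutations}\label{sec5}

Fix $k\in\{1,\dots,n\}$ and put $e=e_k$, $\eb=1-e$. A bimodule $M$ without loops, or a pair $(M,P)$, is \emph{mutable at $k$} if for every $i$ one of $e_iMe$ and $eMe_i$ is zero. For such an $M$ put
$$C=\eb M\eb,\qquad X=Me,\qquad Y=eM,\qquad N=X\otimes Y.$$
Then $M=C\oplus X\oplus Y$, and we define
$$\mu_kM=C\oplus N\oplus X'\oplus Y'.$$
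This bimodule again has no loops and is mutable at $k$.

Let $A=\FF(M)$ and $B=\eb A\eb$. A word in $B$ factors into letters of $C$ and products $xy$ with $x\in X$, $y\in Y$. Replacing each such product by the letter $[xy]=x\otimes y$ of $N$ gives an isomorphism of topological algebras $b\mapsto[b]$ from $B$ onto $\eb\FF(C\oplus N)\subseteq\FF(\mu_kM)$. The other blocks of $A$ are
$$\eb Ae=B\otimes X,\qquad eA\eb=Y\otimes B,\qquad eAe=E_k\oplus(Y\otimes B\otimes X).$$

\begin{lemma}\label{bracket}
Every potential is cyclically equivalent to one in $B$. If $b_1,b_2\in B$ and $b_1\equiv b_2$ in $A$, then $[b_1]\equiv[b_2]$.
\end{lemma}

\begin{proof}
The first assertion holds because $ybx\equiv bxy$. Define a continuous linear map $\kappa$ from $A$ to the space of cyclic classes in $\FF(\mu_kM)$ by $\kappa(b)=[b]$ and $\kappa(ybx)=[bxy]$, and by zero on $E_k$, $\eb Ae$ and $eA\eb$. It is well defined, since moving an element of $E$ from $y$ to $b$ changes $[bxy]$ by a commutator.

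It suffices to show $\kappa(fg)=\kappa(gf)$, and we may take each of $f$ and $g$ in one block. Up to exchanging them, only three cases are not immediate. If $f=bx$ and $g=yb_1$, the two values are $[bxy][b_1]$ and $[b_1][bxy]$. If $f=ybx$ and $g=y_1b_1x_1$, they are $[bxy_1][b_1x_1y]$ and $[b_1x_1y][bxy_1]$. If $f=ybx$ and $g\in E_k$, both are $[bxgy]$.
\end{proof}

\begin{definition}
Let $(M,P)$ be mutable at $k$. Replace $P$ by a cyclically equivalent potential in $\sum_{i\neq k}e_iAe_i\subseteq B$. The \emph{premutation} of $(M,P)$ is
$$\mu_k(M,P)=(\mu_kM,\,[P]+\Delta),\qquad\Delta=\sum_{x,y}x'[xy]y'.$$
\end{definition}

By Lemma \ref{bracket}, the cyclic class of $[P]+\Delta$ depends only on that of $P$. The element $\Delta$ is the image of $\omega_{X'}\otimes\omega_Y$. By Lemma \ref{dual}, it can be computed with any left projective basis of $X$ and any right projective basis of $Y$. For free bases we obtain, after a rotation, the term $\sum[xy]\,y^*\,({}^*x)$ of \cite[Section 8]{BL}. So the definition agrees with the one given there.

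\begin{prop}\label{invariant}
If $(M,P)\sim(M_1,P_1)$ and $M$ is mutable at $k$, then $\mu_k(M,P)\sim\mu_k(M_1,P_1)$.
\end{prop}

\begin{proof}
An isomorphism of bimodules $M\to M_1$ induces an isomorphism $\mu_kM\to\mu_kM_1$ compatible with $[-]$ and $\Delta$. So, using Lemma \ref{bracket}, we may assume that $M_1=M$, $P\in B$ and $P_1=\varphi(P)$, where $\varphi$ is an automorphism of $A$ with $\varphi^{(1)}=\mathrm{id}$. Since $\varphi(B)=B$, there is an automorphism $\overline\varphi$ of $\FF(\mu_kM)$ which fixes $X'$ and $Y'$ and sends $[b]$ to $[\varphi(b)]$.

The elements $\sum_xx'\otimes\varphi(x)$ of $X'\otimes B\otimes X$ and $\sum_y\varphi(y)\otimes y'$ of $Y\otimes B\otimes Y'$ are central. By Lemma \ref{dual}, there are unique morphisms $\alpha:X'\to X'\otimes B$ and $\beta:Y'\to B\otimes Y'$ with
$$\sum_xx'\otimes\varphi(x)=\sum_x\alpha(x')\otimes x,\qquad
\sum_y\varphi(y)\otimes y'=\sum_yy\otimes\beta(y').$$
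Regard $\alpha$ and $\beta$ as maps to $\FF(\mu_kM)$ by means of $[-]$. Comparing terms of lowest degree and using uniqueness, we see that their linear parts are the identity. So there is an automorphism $\gamma$ of $\FF(\mu_kM)$ which fixes $C\oplus N$ and is given by $\alpha$ on $X'$ and by $\beta$ on $Y'$. Multiplying the two displayed identities gives
$$\overline\varphi(\Delta)=\sum_{x,y}x'[\varphi(x)\varphi(y)]y'=\sum_{x,y}\alpha(x')[xy]\beta(y')=\gamma(\Delta).$$
Hence $\gamma^{-1}\overline\varphi$ sends $[P]+\Delta$ to $[\varphi(P)]+\Delta$.
\end{proof}

\section{The square of the premutation}\label{sec6}

We keep the notation of Section \ref{sec5}. Viewing all duals as right duals, we have the usual isomorphism $Y'\otimes X'=N'$, given by $(\eta\otimes\xi)(x\otimes y)=\eta(\xi(x)y)$. The pairs $(x\otimes y,\,y'\otimes x')$ form a right projective basis of $N$. Indeed, by Lemma \ref{dual}(a),
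$$\sum_{x,y}x\otimes y\cdot y'\bigl(x'(x_0)y_0\bigr)=\sum_xx\otimes x'(x_0)y_0=x_0\otimes y_0.$$
So Lemma \ref{dual}(b) gives
\begin{equation}\label{eq:omega}
\sum_{x,y}(x\otimes y)\otimes(y'\otimes x')=\omega_N.
\end{equation}

\begin{prop}\label{square}
If $(M,P)$ is mutable at $k$, then $\mu_k^2(M,P)\sim(M,P)\oplus(N\oplus N',\omega_N)$.
\end{prop}

\begin{proof}
We have $(\mu_kM)e=Y'$ and $e(\mu_kM)=X'$, so $\mu_k^2M=M\oplus N\oplus N'$. Let $\iota:N\to M^{\otimes2}$ be the morphism $[xy]\mapsto xy$, and let $w$ run over a basis of $N$. Take $P$ in $\sum_{i\neq k}e_iAe_i$, and rotate $\Delta$ to $\sum[xy]y'x'$. By \eqref{eq:omega}, the potential of $\mu_k^2(M,P)$ is then cyclically equivalent to
$$S=[P]+\sum_{x,y}[xy][y'x']+\sum_{x,y}xy[y'x']=[P]+\sum_w\bigl(w+\iota(w)\bigr)w'.$$
Let $\theta$ be the automorphism which is $-\mathrm{id}$ on $X$, is $\mathrm{id}+\iota$ on $N$, and fixes $C$, $Y$ and $N'$. Then $\theta(w+\iota(w))=w$. The element $\theta([P])$ lies in $\FF(M\oplus N)$, has order at least two, and becomes $P$ when $N$ is set to zero. Lemma \ref{rotate}, applied to $\theta([P])-P$, gives
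$$\theta(S)\equiv P+\sum_ww\bigl(w'+g(w')\bigr),$$
where $g$ is a morphism from $N'$ to the radical of $\FF(M\oplus N)$. The substitution which fixes $M\oplus N$ and adds $g$ on $N'$ has unitriangular linear part. It is therefore an automorphism, and it sends $P+\omega_N$ to the right side.
\end{proof}

\section{Mutations}\label{sec7}

\begin{definition}
If $(M,P)$ is mutable at $k$, its \emph{mutation} $\mub_k(M,P)$ is the reduced part of $\mu_k(M,P)$.
\end{definition}

\begin{theorem}\label{main}
Mutation at $k$ is a well-defined involution on the right-equivalence classes of reduced pairs that are mutable at $k$. In particular, if $M$ is $2$-acyclic, then $\mub_k^2(M,P)\sim(M,P)$ for every potential $P$ and every $k$.
\end{theorem}

\begin{proof}
By Proposition \ref{invariant} and Theorem \ref{split}, the class of $\mub_k(M,P)$ depends only on that of $(M,P)$. Its bimodule is a summand of $\mu_kM$, so it is mutable at $k$. Write
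$$\mu_k(M,P)\sim\mub_k(M,P)\oplus\mathcal T,$$
where $\mathcal T=(U\oplus U',\omega_U)$ is trivial. If $e_iUe$ or $eUe_i$ were non-zero, then $U\oplus U'$, and hence $\mu_kM$, would not be mutable at $k$. So $e$ annihilates $U\oplus U'$ on both sides, and premutation leaves the summand $\mathcal T$ untouched. By Propositions \ref{square} and \ref{invariant},
$$(M,P)\oplus(N\oplus N',\omega_N)\sim\mu_k^2(M,P)\sim\mu_k\mub_k(M,P)\oplus\mathcal T\sim\mub_k^2(M,P)\oplus\mathcal T_1\oplus\mathcal T$$
with $\mathcal T_1$ trivial. The pair $(N\oplus N',\omega_N)$ is trivial by \eqref{eq:theta}. Proposition \ref{cancel} now gives $(M,P)\sim\mub_k^2(M,P)$.
\end{proof}

\begin{rem}
In \cite[Theorem 11.11]{BL}, each $e_iMe_j$ is assumed to be free over $E_i$ and over $E_j$. This was not needed.
\end{rem}

\section{Non-degeneracy}\label{sec8}

In this section $F$ is infinite. Put $E_{ij}=E_i\otimes_FE_j$. A bimodule $M$ is \emph{$Z$-free} if each $e_iMe_j$ is a direct sum of copies of $E_{ij}$. A pair is \emph{$(k_l,\dots,k_1)$-non-degenerate} if it and its successive mutations at $k_1,\dots,k_l$ all have $2$-acyclic bimodules.

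\begin{definition}
A \emph{family} on $M$ is a potential $P_t$ whose coefficients, in fixed $F$-bases of the $M^{\otimes r}$, all lie in one ring $F[t,1/h]$ with $0\neq h\in F[t]$. It is \emph{defined at} $c\in F$ if $h(c)\neq0$, and $P_c$ denotes its value there.
\end{definition}

\begin{lemma}\label{family}
Let $M$ be $2$-acyclic and let $P_t$ be a family on $M$ defined at $c_0$. Suppose that the bimodule $R$ of $\mub_k(M,P_{c_0})$ is $2$-acyclic. Then there is a family $Q_t$ on $R$, defined at $c_0$, such that whenever $Q_t$ is defined at $c$, so is $P_t$, and $\mub_k(M,P_c)\sim(R,Q_c)$.
\end{lemma}

\begin{proof}
The rotation into $B$ can be made by a fixed linear map in each degree. So the premutations of the $P_c$ form a family on $\mu_kM$, over the same ring $F[t,1/h]$. Write its quadratic part as in \eqref{eq:f}, with a morphism $f$ whose entries lie in this ring. Decompose $\mu_kM=R\oplus U\oplus U'$ by applying Lemma \ref{quad} at $t=c_0$. Then
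$$f=\begin{pmatrix}f_{11}&f_{12}\\f_{21}&f_{22}\end{pmatrix}:U'\oplus(R_+)'\to U'\oplus R_-,$$
and $f_{11}=\mathrm{id}$ at $c_0$. Multiply $h$ by the numerator of $\det f_{11}$, which does not vanish at $c_0$. Now $f_{11}$ is invertible over $F[t,1/h]$.

Automorphisms $g_\pm$ of $(\mu_kM)_\pm$ replace $f$ by $g_-fg_+^{\mathsf T}$, where $g_+^{\mathsf T}$ is the transpose. So row and column operations over $F[t,1/h]$ bring $f$ to the form $\operatorname{diag}(\mathrm{id},\,f_{22}-f_{21}f_{11}^{-1}f_{12})$. The second entry is zero, because $R$ is $2$-acyclic and so there is no non-zero morphism $(R_+)'\to R_-$. We may therefore replace the family by one of the form $\omega_U+H_t$, with $H_t$ of order at least three.

In each degree, fix a solution of \eqref{eq:rec} that depends linearly on its right side. Each coefficient of the potential $Q$ of Proposition \ref{exist} is then a polynomial in finitely many coefficients of $H$. Substituting $H_t$ gives $Q_t$.
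\end{proof}

Applying the lemma repeatedly, we see that if one member of a family is $(k_l,\dots,k_1)$-non-degenerate, then so is $P_c$ for all but finitely many $c$.

\begin{theorem}
Let $M$ be $Z$-free and $2$-acyclic, and let $k_1,\dots,k_l\in\{1,\dots,n\}$. There is a potential $P$ such that $(M,P)$ is $(k_l,\dots,k_1)$-non-degenerate.
\end{theorem}

\begin{proof}
We use induction on $l$, for all $M$ at once. For $l=0$ take $P=0$. Let $l\geq1$ and $k=k_1$. We have $(E_{ij})'\cong E_{ji}$ by means of $\tau$, and $E_{ik}\otimes E_{kj}\cong E_{ij}^{d_k}$. So $\mu_kM\cong\bigoplus E_{ij}^{r_{ij}}$ for some integers $r_{ij}$. Put
$$U=\bigoplus_{i<j}E_{ij}^{\min(r_{ij},r_{ji})}.$$
Then $\mu_kM=R\oplus U\oplus U'$, with $R$ being $Z$-free and $2$-acyclic. As $\mu_kM$ is mutable at $k$, we have $U\oplus U'\subseteq C\oplus N$. Hence $\omega_U=[P^\circ]$ for some potential $P^\circ\in B$. Since $\Delta$ is cubic, Proposition \ref{exist} gives $\mub_k(M,P^\circ)\sim(R,Q_1)$ for some $Q_1$. By Theorem \ref{main}, the bimodule of $\mub_k(R,Q_1)$ is $M$.

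By induction there is a $(k_l,\dots,k_2)$-non-degenerate pair $(R,Q_0)$. Consider the family $Q_t=(1-t)Q_0+tQ_1$. Apply Lemma \ref{family} repeatedly at $t=0$, and once at $t=1$. For all but finitely many $c$, the pair $(R,Q_c)$ is $(k_l,\dots,k_2)$-non-degenerate and $\mub_k(R,Q_c)\sim(M,P)$ for some $P$. Choose such a $c$. By Theorem \ref{main}, $\mub_k(M,P)\sim(R,Q_c)$, so $(M,P)$ is $(k_l,\dots,k_1)$-non-degenerate.
\end{proof}

\end{document}
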